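\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\SSD}{{\rm SSD}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\imi}{{\rm i}}

\begin{document}

\title{Exact solution of the sine-square deformed Haldane-Shastry chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve an interacting critical spin chain with sine-square deformation (SSD).
For the $SU(m)$ Haldane-Shastry chain of any length $L$, every eigenvalue of the deformed Hamiltonian is obtained in closed form, with its multiplicity, in terms of the descents of standard Young tableaux.
When $m$ divides $L$, we prove that the ground state is unique and is exactly the ground state of the uniform periodic chain.
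The ground-state correspondence known for free fermions and conformal field theories thus holds at finite size in a lattice realization of every $SU(m)_1$ Wess-Zumino-Witten model.
For exchange constant $J$, the energy gap equals $\pi^2 mJ/(2L^2)$, and the whole excitation spectrum up to energies of order $J/L$ scales as $1/L^2$ without corrections.
We also find excited eigenstates shared by the uniform and deformed chains.
Finally, we prove the ground-state correspondence, including uniqueness, for the Sutherland model at every coupling.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Open edges strongly disturb the ground state of a critical chain.
The sine-square deformation (SSD) was introduced to remove this disturbance~\cite{Gendiar}.
In a chain of $L$ sites, each term of the Hamiltonian is multiplied by
\begin{equation}
f_x=\sin^2\left[\frac{\pi}{L}\left(x-\frac12\right)\right],
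\end{equation}
where $x$ is the center of that term.
Hikihara and Nishino found numerically that, for several critical spin systems, the resulting ground state is almost the same as that of the uniform periodic system~\cite{Hikihara-Nishino}.

This correspondence is exact for the XY chain and related free-fermion models~\cite{Katsura11,Maruyama}.
In Ref.~\cite{Katsura12}, Katsura extended it to the critical Ising chain, to Dirac fermions, and to conformal field theories (CFTs).
His argument starts from the decomposition
\begin{equation}
\label{eq:decomp}
\cH_\SSD=\frac12\cH_0-\frac14(\cH_++\cH_-),
\end{equation}
where $\cH_0$ is the uniform Hamiltonian and the chiral Hamiltonians $\cH_\pm$ are the first Fourier modes of its density.
In a CFT these modes annihilate the vacuum.
For Wess-Zumino-Witten (WZW) models he showed that the vacuum is a ground state of $\cH_\SSD$.
He left open its uniqueness, and asked whether other eigenstates or the whole spectrum could be found.

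The field-theoretic side has since been developed much further, and the deformed CFT is known to have a continuous spectrum~\cite{Ishibashi-Tada,Okunishi,Tamura-Katsura}.
In microscopic models, low-lying levels of order $1/L^2$ were observed numerically~\cite{Hotta}.
This scaling was explained using free fermions in the continuum~\cite{Okunishi-Katsura} and a regularized CFT~\cite{Wen}.
To our knowledge, however, the correspondence has been proved on the lattice only for free-fermion models and for frustration-free models, where it holds term by term.
Nor do we know of an interacting critical chain with SSD whose spectrum has been determined.

In this paper, we settle both problems for the $SU(m)$ Haldane-Shastry (HS) chain~\cite{Haldane,Shastry,Kawakami,Ha-Haldane}.
This is an antiferromagnet with inverse-square exchange, whose low-energy theory is the $SU(m)_1$ WZW model~\cite{HHTBP}.
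We determine the complete spectrum of $\cH_\SSD$ for all $m$ and $L$; the result is Eq.~(\ref{eq:main}).
From it we deduce, when $m$ divides $L$, the exact ground-state correspondence, the uniqueness of the ground state, the exact gap, and the exact $1/L^2$ scaling of the low-lying levels.

Two lines of earlier work are close to ours.
First, the HS ground state is a conformal block.
It is therefore M\"obius invariant and has inhomogeneous parent Hamiltonians~\cite{Cirac-Sierra,Nielsen,Manna}, which makes the correspondence natural to expect.
Recently, Bai {\it et al.}~\cite{Bai} noted that it is not obvious how to deform a long-range Hamiltonian.
They deformed the HS wave function instead and derived a parent Hamiltonian from it.
We apply the center-of-mass rule to the Hamiltonian itself.
Second, open chains of HS type with sites at the zeros of Jacobi polynomials have been solved~\cite{Tu-Sierra,BFG}.
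We find that $\cH_\SSD$ is, up to a Casimir operator, a formal continuation of this family to parameters outside the range treated there.
We solve it by an algebraic version of the freezing method~\cite{BGHP,Polychronakos}, which needs no confining potential.

The HS chain is treated in Sec.~\ref{sec:HS}.
In Sec.~\ref{sec:Suth}, we prove the ground-state correspondence for its continuum relative, the Sutherland model.
Sec.~\ref{sec:concl} contains concluding remarks.
A counting argument needed in Sec.~\ref{sec:HS} is given in Appendix~\ref{app}.

\section{Haldane-Shastry chain with sine-square deformation}
\label{sec:HS}

\subsection{Definition of the uniform chain}

Let $L,m\ge2$, and let $P_{ij}$ exchange the spins at sites $i$ and $j$ in $(\mathbb{C}^m)^{\otimes L}$.
The periodic HS Hamiltonian is
\begin{equation}
\cH_0=\sum_{i<j}h_{ij},\qquad
h_{ij}=\frac{P_{ij}-1}{2\sin^2[\pi(i-j)/L]}.
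\end{equation}
This normalization makes the eigenvalues integers.
To obtain a nearest-neighbor exchange that tends to $J(P_{j,j+1}-1)$ as $L\to\infty$, all energies should be multiplied by $2\pi^2J/L^2$.

All our lattice Hamiltonians belong to the group algebra of the symmetric group $S_L$.
By Schur-Weyl duality,
\begin{equation}
(\mathbb{C}^m)^{\otimes L}=\bigoplus_\lambda S^\lambda\otimes V^\lambda ,
\end{equation}
where $\lambda$ runs over the Young diagrams with $L$ boxes and at most $m$ rows.
Here $S^\lambda$ and $V^\lambda$ are the irreducible representations of $S_L$ and $SU(m)$.
It therefore suffices to find the spectrum on each $S^\lambda$.
On this space, $\sum_{i<j}P_{ij}$ equals the sum of the contents of the boxes,
\begin{equation}
\label{eq:content}
c(\lambda)=\sum_i\left[\frac{\lambda_i(\lambda_i+1)}{2}-i\lambda_i\right].
\end{equation}

The dimension of $S^\lambda$ is the number of standard Young tableaux $T$ of shape $\lambda$.
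An integer $k\in\{1,\dots,L-1\}$ is a {\it descent} of $T$ if $k+1$ lies in a strictly lower row than $k$.
Otherwise it is an {\it ascent}.
We denote the two sets by $\Des T$ and $\Asc T$.
The known motif description of the HS spectrum~\cite{HHTBP,BGHP} can be stated as follows: the eigenvalues of $\cH_0$ on $S^\lambda$ are
\begin{equation}
\label{eq:uniform}
E_0(T)=-\sum_{k\in\Des T}k(L-k),
\end{equation}
one for each $T$.
Our derivation will reproduce this formula.

\subsection{Haldane-Shastry chain with SSD}

We put $\theta_j=2\pi(j-\frac12)/L$ and $\zeta_j=e^{\imi\theta_j}$, so that $f_j=\sin^2(\theta_j/2)$.
The coupling in $h_{ij}$ is the sum of the $1/r^2$ interactions between site $i$ and all the images $j+nL$ of site $j$.
The SSD weights each of them by $f$ at its own center.
This gives
\begin{equation}
\sum_{n\in\mathbb{Z}}\frac{f_{(i+j+nL)/2}}{(i-j-nL)^2}
=\frac{f_i+f_j}{2}\,\frac{(\pi/L)^2}{\sin^2[\pi(i-j)/L]}.
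\end{equation}
Here we used $f_{(i+j+nL)/2}=\frac12[1-(-1)^n\cos\frac{\theta_i+\theta_j}{2}]$ and the sums $\sum_n(u-n\pi)^{-2}=1/\sin^2u$ and $\sum_n(-1)^n(u-n\pi)^{-2}=\cos u/\sin^2u$.
The deformed and chiral Hamiltonians are thus
\begin{equation}
\cH_\SSD=\sum_{i<j}\frac{f_i+f_j}{2}\,h_{ij},\qquad
\cH_\pm=\sum_{i<j}\frac{\zeta_i^{\pm1}+\zeta_j^{\pm1}}{2}\,h_{ij},
\end{equation}
and they satisfy Eq.~(\ref{eq:decomp}).
Because the exchange has long range, the ring is not cut completely.
The coupling between sites $1$ and $L$ is reduced by the factor $\sin^2(\pi/2L)$.

Our main result is the following.
{\it For every Young diagram $\lambda$ with $L$ boxes, the eigenvalues of $\cH_\SSD$ on $S^\lambda$, counted with multiplicity, are}
\begin{equation}
\label{eq:main}
E_\SSD(T)=-\frac14\sum_{k\in\Des T}k(k-1)-\frac14\left[\frac{L(L-1)}{2}-c(\lambda)\right],
\end{equation}
{\it where $T$ runs over the standard Young tableaux of shape $\lambda$.}
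In the spin chain, each $T$ stands for one multiplet $V^\lambda$.
Since $\lambda$ is arbitrary, the formula also solves the supersymmetric chains in which $P_{ij}$ is a graded permutation.

As an illustration, take $L=4$ and $\lambda=(3,1)$, which corresponds to one flipped spin.
The coefficients of $P_{ij}-1$ are $\frac12$ for the pairs $12$ and $34$, $\frac14$ for $13$ and $24$, $\sin^2\frac{\pi}{8}$ for $14$, and $\cos^2\frac{\pi}{8}$ for $23$.
The reflection-even state has energy $-\frac32$, and the two odd states have energies $-\frac74\pm\frac34$.
These are the values of Eq.~(\ref{eq:main}) for $\Des T=\{2\}$, $\{1\}$ and $\{3\}$.

\subsection{Derivation of the spectrum}

We first send the zero of $f$ to infinity by introducing the distinct real numbers $y_j=\cot(\theta_j/2)$.
They satisfy $f_j=1/(1+y_j^2)$ and $\sin^2[\pi(i-j)/L]=f_if_j(y_i-y_j)^2$.
Hence
\begin{equation}
\label{eq:X}
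\cH_\SSD=-\frac14X-\frac14\sum_{i<j}(1-P_{ij}),\qquad
X=\sum_{i<j}\frac{2(1+y_iy_j)}{(y_i-y_j)^2}(1-P_{ij}).
\end{equation}
The second term of $\cH_\SSD$ gives the bracket in Eq.~(\ref{eq:main}).
It remains to show that $X$ has the eigenvalues $\sum_{k\in\Des T}k(k-1)$.
We do this by realizing $X$ as a triangular operator on polynomials.

Let $\cP=\mathbb{C}[x_1,\dots,x_L]$, let $K_{ij}$ exchange $x_i$ and $x_j$, and define
\begin{equation}
\nabla_{ij}=\nabla_{ji}=\frac{2}{x_i-x_j}\left[\frac{1-K_{ij}}{x_i-x_j}-\partial_i+\partial_j\right],
\end{equation}
where the divisions are performed last.
For $F\in\cP$, the polynomial $(F-K_{ij}F)/(x_i-x_j)$ agrees with $(\partial_i-\partial_j)F$ at $x_i=x_j$.
Therefore $\nabla_{ij}$ maps $\cP$ into itself and lowers the degree by two.
We shall use the operators
\begin{equation}
G=\sum_ix_i\partial_i,\qquad A=\sum_{i<j}x_ix_j\nabla_{ij},
\end{equation}
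which preserve the degree, and the combinations
\begin{equation}
D=A+\sum_{i<j}\nabla_{ij},\qquad D_0=(L-1)G-A.
\end{equation}
All four commute with permutations of the variables.
Separating exchange terms from derivatives, we have
\begin{align}
D&=\sum_{i<j}\frac{2(1+x_ix_j)}{(x_i-x_j)^2}(1-K_{ij})
-2\sum_i\Bigg(\sum_{j\ne i}\frac{1+x_ix_j}{x_i-x_j}\Bigg)\partial_i,
\label{eq:D}\\
D_0&=-\sum_{i<j}\frac{2x_ix_j}{(x_i-x_j)^2}(1-K_{ij})
+\sum_i\Bigg(\sum_{j\ne i}\frac{x_i+x_j}{x_i-x_j}\Bigg)x_i\partial_i.
\label{eq:D0}
\end{align}
Now observe that
\begin{equation}
\frac{1+y_iy_j}{y_i-y_j}=\cot\frac{\pi(j-i)}{L},\qquad
\frac{\zeta_i+\zeta_j}{\zeta_i-\zeta_j}=\imi\cot\frac{\pi(j-i)}{L},
\end{equation}
and that $\sum_{n=1}^{L-1}\cot(\pi n/L)=0$.
The derivative terms in $D$ thus vanish when $x$ is any permutation of $y=(y_1,\dots,y_L)$.
Those in $D_0$ vanish when $x$ is any permutation of $\zeta=(\zeta_1,\dots,\zeta_L)$.
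This cancellation is the reason why the deformed chain is solvable.

For distinct numbers $a=(a_1,\dots,a_L)$, we map polynomials to functions on $S_L$ by
\begin{equation}
(\ev_aF)(w)=F(a_{w(1)},\dots,a_{w(L)}),\qquad w\in S_L.
\end{equation}
This map is onto, by polynomial interpolation.
It turns $K_{ij}$ into the right action $\varphi(w)\mapsto\varphi(ws_{ij})$, where $s_{ij}$ is the transposition of $i$ and $j$.
We let $P_{pq}$ act from the left, $(P_{pq}\varphi)(w)=\varphi(s_{pq}w)$.
Since $ws_{ij}=s_{w(i)w(j)}w$, evaluating Eqs.~(\ref{eq:D}) and (\ref{eq:D0}) and relabeling $p=w(i)$, $q=w(j)$ gives
\begin{equation}
\label{eq:intertwine}
\ev_y D=X\ev_y,\qquad \ev_\zeta D_0=-\cH_0\ev_\zeta .
\end{equation}

Next we restrict $\ev_a$ to a subspace on which it is bijective.
Let $I\subset\cP$ be the ideal generated by the elementary symmetric polynomials $e_1,\dots,e_L$.
Choose a graded, permutation-invariant complement $U=\bigoplus_dU_d$ of $I$.
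By Chevalley's theorem~\cite{Chevalley},
\begin{equation}
\label{eq:Chevalley}
\dim U=L!,\qquad \cP=\bigoplus_{n_1,\dots,n_L\ge0}e_1^{n_1}\cdots e_L^{n_L}\,U ,
\end{equation}
and $I$ is the sum of the terms with $(n_1,\dots,n_L)\ne0$.
Symmetric polynomials are mapped to constants by $\ev_a$.
Hence $\ev_a$ is already onto when restricted to $U$, and it is bijective there by a count of dimensions.
For the same reason, $\ev_a(U_0\oplus\dots\oplus U_{d-1})$ contains the image of every polynomial of degree less than $d$, and of every homogeneous element of $I$ of degree $d$.

For $F\in U$, let $\bar AF$ be the component of $AF$ in $U$ along $I$.
If $F\in U_d$, then $DF$ differs from $\bar AF$ by a homogeneous element of $I$ of degree $d$ and a polynomial of degree $d-2$.
By Eq.~(\ref{eq:intertwine}), the operator $X$, transported to $U$ by $\ev_y$, is therefore block triangular in the degree, with diagonal part $\bar A$.
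In the same way, $-\cH_0$ transported by $\ev_\zeta$ is block triangular, with diagonal part $(L-1)G-\bar A$.

All these maps respect the permutations of the variables.
We may thus pass to the multiplicity space $U_\lambda=\operatorname{Hom}_{S_L}(S^\lambda,U)$.
The functions on $S_L$ form the regular representation $\bigoplus_\lambda S^\lambda\otimes S^\lambda$ of the left and right actions.
Hence $\ev_a$ identifies $U_\lambda$ with a single copy of $S^\lambda$ for the operators $P_{pq}$.
In Appendix~\ref{app}, we prove that the joint eigenvalues of $(G,\bar A)$ on $U_\lambda$, with algebraic multiplicity, are
\begin{equation}
\label{eq:joint}
\Bigg(\sum_{k\in\Des T}k,\ \sum_{k\in\Des T}k(k-1)\Bigg),
\end{equation}
one for each standard tableau $T$ of shape $\lambda$.
This gives the required eigenvalues of $X$ and proves Eq.~(\ref{eq:main}).
Since $(L-1)k-k(k-1)=k(L-k)$, it also proves Eq.~(\ref{eq:uniform}).

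\subsection{Uniqueness of the ground state}
\label{sec:GS}

From now on, let $L=mM$ with $M$ an integer, and put
\begin{equation}
E_0=-\frac{(m-1)L(L^2+m)}{6m}.
\end{equation}
We shall prove three statements.
\begin{itemize}
\item[(i)] {\it $\cH_\SSD$ has a unique ground state $\ket{\Psi}$. It is a singlet with energy $E_0/2$.}
\item[(ii)] {\it The first excited level of $\cH_\SSD$ is a single adjoint multiplet, with excitation energy $m/4$.}
\item[(iii)] {\it $\ket{\Psi}$ is also the unique ground state of $\cH_0$, with energy $E_0$, and $\cH_\pm\ket{\Psi}=0$.}
\end{itemize}
By (iii), $\ket{\Psi}$ is the Gutzwiller-projected Fermi sea of Refs.~\cite{Haldane,Shastry,Kawakami,Ha-Haldane}.
The exchange is frustrated, so the Perron-Frobenius argument of Ref.~\cite{Katsura12} does not carry over.
We use the spectrum instead.

Let $\lambda^0$ be the rectangle with $m$ rows and $M$ columns, for which $V^{\lambda^0}$ is the singlet.
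Let $T_0$ be the tableau that fills it column by column.
Its ascents are $m,2m,\dots,(M-1)m$.
For a tableau $T$ of shape $\lambda$ with at most $m$ rows, Eq.~(\ref{eq:main}) gives
\begin{equation}
\label{eq:Delta}
E_\SSD(T)-E_\SSD(T_0)=\frac14(\Delta_1+\Delta_2),
\end{equation}
where
\begin{equation}
\Delta_1=\sum_{k\in\Asc T}k(k-1)-\sum_{i=1}^{M-1}im(im-1),\qquad
\Delta_2=c(\lambda)-c(\lambda^0).
\end{equation}

Consider $\Delta_1$ first.
Since $T$ has at most $m$ rows, it cannot have $m$ consecutive descents.
For $1\le i\le M-1$, the set $\{im,\dots,L-1\}$ therefore contains at least $M-i$ ascents.
If $a_1<\dots<a_{M-1}$ are the $M-1$ largest ascents, this means that $a_i\ge im$.
Hence $\Delta_1\ge0$, and moreover
\begin{equation}
\label{eq:nontight}
\Delta_1\ge2im\quad\text{if }a_i>im .
\end{equation}
We call $T$ {\it tight} if $a_i=im$ for all $i$.
In a tight tableau, the entries $im+1,\dots,im+m$ lie in rows $1,\dots,m$, in this order, for every $i\ge1$.
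A tight tableau is thus determined by the positions of $1,\dots,m$.

For $\Delta_2$, write $\lambda_i=M+\nu_i$, with integers $\nu_1\ge\dots\ge\nu_m$ that sum to zero.
Eq.~(\ref{eq:content}) gives
\begin{equation}
\label{eq:Delta2}
\Delta_2=\frac12\sum_{i=1}^m\nu_i^2+\sum_{k=1}^{m-1}(\nu_1+\dots+\nu_k).
\end{equation}
If $\nu\ne0$, the first term and each of the $m-1$ partial sums are at least one.
Then $\Delta_2\ge m$, with equality exactly for the adjoint representation, $\nu=(1,0,\dots,0,-1)$.

It follows that $\Delta_1+\Delta_2\le m$ is possible only for a tight tableau of singlet or adjoint shape.
In the singlet case, $1,\dots,m$ form a column, so $T=T_0$.
In the adjoint case, they form the hook $(2,1^{m-2})$.
If $p$ is the second entry of its first row, the only ascent below $m$ is $p-1$, and $\Delta_1=(p-1)(p-2)$.
This vanishes for exactly one tableau, the one with $p=2$.
We have proved (ii) and the uniqueness in (i).

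To find the energy, we use the elementary sums
\begin{equation}
\sum_{k\in\Des T_0}k=\frac{(m-1)L^2}{2m},\qquad
\sum_{k\in\Des T_0}k^2=\frac{(m-1)L(2L^2-m)}{6m},
\end{equation}
and $L(L-1)/2-c(\lambda^0)=(m-1)L(L+m)/(2m)$.
Inserting them into Eqs.~(\ref{eq:uniform}) and (\ref{eq:main}), we obtain
\begin{equation}
\label{eq:half}
E_0(T_0)=E_0,\qquad E_\SSD(T_0)=\frac{E_0}{2},
\end{equation}
which completes (i).

We turn to (iii).
The translation $\tau$ by one site commutes with $\cH_0$, and $\tau\cH_\pm\tau^{-1}=e^{\mp2\pi\imi/L}\cH_\pm$.
By Eq.~(\ref{eq:half}), $\cH_0$ has an eigenvector of energy $E_0$, which we may choose to be an eigenvector of $\tau$ as well.
The expectation values of $\cH_\pm$ vanish in this state, so that of $\cH_\SSD$ is $E_0/2$.
By (i), the state is $\ket{\Psi}$.
Eq.~(\ref{eq:decomp}) now gives $(\cH_++\cH_-)\ket{\Psi}=0$.
For $L\ge3$ the two terms have different momenta and vanish separately, while for $L=2$ we have $\cH_\pm=0$.
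Finally,
\begin{equation}
\cH_0=\frac{2}{L}\sum_{n=0}^{L-1}\tau^n\,\cH_\SSD\,\tau^{-n}.
\end{equation}
Each term on the right has $\ket{\Psi}$ as its unique ground state, and hence so does $\cH_0$.
This proves (iii).

We add two remarks.
The M\"obius Hamiltonians $(1-s)\cH_0+2s\cH_\SSD$ with $0\le s\le1$, whose CFT version was studied in Ref.~\cite{Okunishi}, also have $\ket{\Psi}$ as their unique ground state.
The condition that $m$ divides $L$ cannot be dropped.
For $m=2$ and $L=3$, the lowest eigenvalues of $\cH_0$ and $\cH_\SSD$ are $-2$ and $-5/4$, with degeneracies four and two.

\subsection{Excited states}

By (ii), the gap is independent of $L$ in our units.
In physical units it equals $\pi^2mJ/(2L^2)$.
The same exact scaling holds in a window that grows with $L$:
\begin{itemize}
\item[(iv)] {\it The excitation energies of $\cH_\SSD$ below $L/2$, together with their $SU(m)$ multiplets, are the same for the chains of lengths $L$, $L+m$, $L+2m,\dots$}
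\end{itemize}
To see this, take a tableau with $L$ boxes and append the entry $L+i$ to row $i$, for $i=1,\dots,m$.
This adds the single ascent $L$ and leaves $\nu$ unchanged.
It therefore preserves $\Delta_1$, $\Delta_2$ and the $SU(m)$ representation.
The map is injective, and any tableau with $L+m$ boxes outside its image has an ascent larger than $L$.
By Eq.~(\ref{eq:nontight}), applied to the longer chain with $i=M$, such a tableau has $\Delta_1\ge2L$.
Its excitation energy is then at least $L/2$.
Repeating the argument proves (iv).
In physical units, the window extends up to $\pi^2J/L$, which is the energy scale of the CFT.

For $m=2$, the spectrum takes a simple form in terms of spinons.
The pairs $\{k,k+1\}$ with $k\in\Des T$ are disjoint.
Let $k_1<\dots<k_n$ be the elements of $\{1,\dots,L\}$ that they do not cover.
We have $k(k-1)=\epsilon(k)+\epsilon(k+1)$ with $\epsilon(k)=\frac12(k-1)^2-\frac14$, and $\Delta_2=S(S+1)$ for total spin $S$.
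Hence
\begin{equation}
E_\SSD(T)=\frac{E_0}{2}+\frac18\sum_{a=1}^n\left[(k_a-1)^2-\frac12\right]+\frac14S(S+1).
\end{equation}
Apart from the total-spin term, the energy is a sum over spinons with a quadratic dispersion.

It was suggested in Ref.~\cite{Katsura12} that the uniform, chiral and deformed Hamiltonians share excited eigenstates.
This is true for the HS chain.
Let $\lambda$ be any rectangle with $p\ge2$ rows and $q\ge2$ columns, where $pq=L$.
Statement (iii) for $SU(p)$ provides an eigenvector of $\cH_0$ in $S^\lambda$ that is annihilated by $\cH_\pm$.
Statement (iii) for $SU(q)$ provides one for the transposed rectangle.
Transposing a diagram amounts to the replacement $P_{ij}\to-P_{ij}$.
This sends $\cH_0$ to $-\cH_0$ plus a constant, and it sends $\cH_\pm$ to $-\cH_\pm$, because the couplings in $\cH_\pm$ sum to zero.
Thus both the lowest and the highest state of $\cH_0$ in $S^\lambda$ are annihilated by $\cH_\pm$ and are eigenstates of $\cH_\SSD$.
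They occur in every $SU(m)$ chain with $m\ge p$.
For example, the spin-$\frac12$ chain of even length $L\ge4$ has an excited singlet on which $\cH_0=-L^2/4$ and $\cH_\SSD=-L^2/8$.

\section{Sutherland model with SSD}
\label{sec:Suth}

The same rule for the pair interaction works for particles in the continuum.
We consider the Sutherland model~\cite{Sutherland} of $N\ge2$ bosons at angles $\phi_1,\dots,\phi_N$ on a ring, with coupling $g>0$.
Its low-energy theory is the $c=1$ CFT with Luttinger parameter $1/g$~\cite{Kawakami-Yang}.
For a periodic function $w$, we write $w_i=w(\phi_i)$ and $\partial_i=\partial/\partial\phi_i$, and define
\begin{equation}
\cH[w]=-\sum_i\partial_i\,w_i\,\partial_i
+\sum_{i<j}\frac{w_i+w_j}{2}\,\frac{g(g-1)}{2\sin^2[(\phi_i-\phi_j)/2]}-\mu\sum_iw_i .
\end{equation}
The Hamiltonians $\cH_0$, $\cH_\pm$ and $\cH_\SSD$ correspond to $w=1$, $e^{\pm\imi\phi}$ and $\sin^2(\phi/2)$.
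The ground state of the uniform model is
\begin{equation}
\psi_0=\prod_{i<j}\left|\sin\frac{\phi_i-\phi_j}{2}\right|^g .
\end{equation}
We let the operators act on functions $\psi_0u$ with $u$ smooth, periodic and symmetric, and take the Friedrichs extensions of $\cH_0$ and $\cH_\SSD$.
As in the free-fermion case~\cite{Maruyama,Okunishi-Katsura}, the chemical potential has to be tuned.
We shall show that {\it for}
\begin{equation}
\label{eq:mu}
\mu=\frac{g^2(N-1)^2}{4}+\frac{g(N-1)}{2},
\end{equation}
{\it the function $\psi_0$ is the unique $N$-particle ground state of $\cH_\SSD$.}

Let $c_{ij}=\cot[(\phi_i-\phi_j)/2]$, so that $\partial_i\log\psi_0=\frac g2\sum_{j\ne i}c_{ij}$.
When $\cH[w]$ acts on $\psi_0$, the inverse-square terms cancel for any $w$, and we are left with
\begin{align}
\frac{\cH[w]\psi_0}{\psi_0}={}&-\frac g2\sum_{i<j}(w_i'-w_j')c_{ij}
-\frac{g^2}{2}\sum_{i<j<k}(w_ic_{ij}c_{ik}+w_jc_{ji}c_{jk}+w_kc_{ki}c_{kj})
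\nonumber\\
&+\left[\frac{g^2(N-1)}{4}-\mu\right]\sum_iw_i .
\label{eq:local}
\end{align}
For $w=1$, each three-body term in parentheses equals $-1$.
The eigenvalue of $\cH_0$ is then $E_0=g^2N(N^2-1)/12-\mu N$.

For $w_i=z_i=e^{\imi\phi_i}$, we use $c_{ij}=\imi(z_i+z_j)/(z_i-z_j)$.
This gives $(w_i'-w_j')c_{ij}=-(z_i+z_j)$.
The three-body term is the second divided difference of the cubic $-\frac12(z+z_i)(z+z_j)(z+z_k)$ at the points $z_i,z_j,z_k$, and so it equals $-(z_i+z_j+z_k)$.
Eq.~(\ref{eq:local}) becomes
\begin{equation}
\cH_+\psi_0=\left[\frac{g^2(N-1)^2}{4}+\frac{g(N-1)}{2}-\mu\right]\Big(\sum_iz_i\Big)\psi_0 .
\end{equation}
With Eq.~(\ref{eq:mu}) we get $\cH_+\psi_0=0$, and $\cH_-\psi_0=0$ follows by complex conjugation.
Hence $\cH_\SSD\psi_0=(E_0/2)\psi_0$.

An integration by parts now yields
\begin{equation}
\left\langle\psi_0u,\Big(\cH_\SSD-\frac{E_0}{2}\Big)\psi_0u\right\rangle
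=\int d^N\phi\;\psi_0^2\sum_i\sin^2\frac{\phi_i}{2}\,|\partial_iu|^2\ \ge0 .
\end{equation}
There are no boundary terms, since $\psi_0$ vanishes where two particles meet.
Thus $\psi_0$ is a ground state.
On the connected open set $0<\phi_1<\dots<\phi_N<2\pi$, the weights in the integral are continuous and positive.
If the closed form vanishes on $\psi_0u$, the weak gradient of $u$ therefore vanishes on this set.
Then $u$ is constant there, and by symmetry it is constant almost everywhere.
This proves the uniqueness.

\section{Concluding remarks}
\label{sec:concl}

We have obtained the complete spectrum of the $SU(m)$ HS chain with SSD.
The deformation keeps the labels of the levels, replaces the dispersion $k(L-k)$ by $k(k-1)/4$, and adds a Casimir term.
When $m$ divides $L$, the chiral Hamiltonians annihilate the periodic ground state, which is also the unique ground state of the deformed chain.
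The mechanism of Ref.~\cite{Katsura12} therefore operates exactly in a strongly interacting lattice model, for every integer central charge $c=m-1$.
The Sutherland model shows the same for every Luttinger parameter.

Our proofs depend on the inverse-square form of the interaction.
They say nothing about nearest-neighbor models such as the XXZ chain.
We have also not treated the HS chain in a magnetic field, where the deformed Hamiltonian no longer lies in the group algebra of $S_L$.
It would be interesting to know whether a suitably tuned field extends the correspondence to every magnetization, as it does in the XY chain.

\appendix
\section{Counting the eigenvalues}
\label{app}

Here we prove Eq.~(\ref{eq:joint}).
Its first component is the classical Lusztig-Stanley formula, and a refinement by descent sets is given in Ref.~\cite{ABR}.
To include $\bar A$, we count the eigenvalues of $A$ on $\cP$ in two ways.
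The quotient of generating functions that results is the algebraic counterpart of Polychronakos' formula for the partition function~\cite{Polychronakos}.

Let $x^\alpha$ be a monomial with $r=\alpha_i-\alpha_j\ge0$.
Carrying out the two divisions in $\nabla_{ij}$, we find
\begin{equation}
\label{eq:tri}
x_ix_j\nabla_{ij}\,x^\alpha=2\alpha_j\,x^\alpha-2\sum_{s=1}^{r-1}(r-s)\left(\frac{x_j}{x_i}\right)^sx^\alpha .
\end{equation}
In the $s$th term of the sum, $\sum_l\alpha_l^2$ is lowered by $2s(r-s)>0$.
Thus $A$ is triangular with respect to $\sum_l\alpha_l^2$, with diagonal entries $2\sum_{i<j}\min(\alpha_i,\alpha_j)$.
Let $\beta_1\ge\dots\ge\beta_L$ be the exponents in decreasing order, and set $\beta_{L+1}=0$.
The degree and the diagonal entry are then
\begin{equation}
\label{eq:diag}
\sum_{k=1}^Lk\,(\beta_k-\beta_{k+1})\qquad\text{and}\qquad
\sum_{k=1}^Lk(k-1)(\beta_k-\beta_{k+1}).
\end{equation}

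Let $Z_\cP$ be the formal sum of $q^dt^b$ over the joint eigenvalues $(d,b)$ of $(G,A)$ on $\operatorname{Hom}_{S_L}(S^\lambda,\cP)$, with algebraic multiplicity.
Each degree contributes finitely many terms.
Define $Z_U$ in the same way for $(G,\bar A)$ on $U_\lambda$, and put $u_k=q^kt^{k(k-1)}$.

The monomials with a given $\beta$ span a permutation representation.
By Young's rule, the multiplicity of $S^\lambda$ in it is the number of fillings of $\lambda$ by $\beta_1,\dots,\beta_L$ that decrease weakly along rows and strictly down columns~\cite{Stanley}.
Number the boxes of such a filling from $1$ to $L$ in order of decreasing entries, taking equal entries from left to right.
The result is a standard tableau $T$.
For fixed $\beta$, this is a bijection onto the tableaux $T$ such that $\beta_k>\beta_{k+1}$ for every $k\in\Des T$.
By Eq.~(\ref{eq:diag}), each filling contributes $\prod_ku_k^{\beta_k-\beta_{k+1}}$.
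Summing over the differences $\beta_k-\beta_{k+1}$, we obtain
\begin{equation}
\label{eq:count1}
Z_\cP=\frac{\sum_T\prod_{k\in\Des T}u_k}{\prod_{k=1}^L(1-u_k)}.
\end{equation}

For the second count, note that $K_{ij}$ commutes with multiplication by a symmetric polynomial $p$.
Hence $A(pF)=(Ap)F+p\,AF$.
Also, Eq.~(\ref{eq:tri}) gives $Ae_k=k(k-1)e_k$.
For $F\in U$, we therefore have
\begin{equation}
A\,(e_1^{n_1}\cdots e_L^{n_L}F)=e_1^{n_1}\cdots e_L^{n_L}
\Big[\sum_kn_k\,k(k-1)F+\bar AF+F'\Big],\qquad F'\in I.
\end{equation}
The term containing $F'$ lies in summands of Eq.~(\ref{eq:Chevalley}) with larger $\sum_kn_k$.
So $A$ is block triangular in that decomposition, with diagonal blocks $\bar A+\sum_kn_kk(k-1)$.
It follows that
\begin{equation}
\label{eq:count2}
Z_\cP=\frac{Z_U}{\prod_{k=1}^L(1-u_k)}.
\end{equation}
Comparing Eqs.~(\ref{eq:count1}) and (\ref{eq:count2}), we get $Z_U=\sum_T\prod_{k\in\Des T}u_k$, which is Eq.~(\ref{eq:joint}).

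We finally make the relation to Ref.~\cite{BFG} explicit.
The chains solved there have couplings proportional to $(1-v_iv_j)/(v_i-v_j)^2$, where the $v_j$ are the zeros of the Jacobi polynomial $P_L^{(b-1,b'-1)}$ with $b,b'>0$.
Their dispersion is $k(k+1-b-b'-2L)$.
The operator $X$ in Eq.~(\ref{eq:X}) corresponds formally to $v_j=\imi y_j$ and $b=b'=1-L$, for which this dispersion becomes $k(k-1)$.

\end{document}
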